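\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,bm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\ud}{\,\mathrm{d}}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\Lp}{L_{\vec p}(\vec w)}
\newcommand{\LpX}{L_{\vec p}(\vec w;X)}
\newcommand{\Hs}{H^{s,\vec a}_{\vec p}(\vec w;X)}
\newcommand{\Fs}{F^{s,\vec a}_{\vec p,q}(\vec w;X)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Direct Proof of the Half-space Multiplier Theorem]{A Direct Proof of the Half-space Multiplier Theorem for Anisotropic Vector-valued Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

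\begin{abstract}
We deduce from one elementary kernel estimate that the characteristic function of the half-space is a pointwise multiplier on weighted mixed-norm anisotropic Bessel potential and Triebel-Lizorkin spaces. The proof treats positive and negative smoothness at once and works for every Banach space of values.
\end{abstract}

\maketitle

\section{Introduction}

To interpolate function spaces with boundary conditions, one has to know which spaces tolerate a jump across the boundary. For the Bessel potential spaces $H^s_p(\R^d)$ this was settled by Shamir \cite{Shamir} and Strichartz \cite{Strichartz}: multiplication by $\one_{\R^d_+}$ is bounded when $\frac1p-1<s<\frac1p$. Seeley's complex interpolation theorem \cite{Seeley} rests on this fact. For its counterparts in the Besov and Triebel-Lizorkin scales see \cite{Franke,FJ,Triebel}.

Parabolic problems call for spaces with weights, with values in a Banach space $X$, and with different smoothness in different directions. Meyries and Veraar \cite{MV} dealt with the first two features. For a UMD space $X$ and the weight $|x_1|^\gamma$, $\gamma\in(-1,p-1)$, they obtained the multiplier property in the range
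\begin{equation}\label{eq:range-iso}
\frac{1+\gamma}{p}-1<s<\frac{1+\gamma}{p}.
\end{equation}
Other proofs were found by Lindemulder \cite{Lin17} and by Lindemulder, Meyries and Veraar \cite{LMV}. Amann \cite[p.~342]{Amann} asked for an anisotropic version, and Lindemulder \cite[Theorem~3.1]{Lin21} supplied one, with mixed norms and Muckenhoupt weights. His proof reduces the problem to the theorem of \cite{MV} through intersection and sum representations of the anisotropic spaces, which in turn depend on a weighted anisotropic Mikhlin theorem in UMD spaces. He also treated Triebel-Lizorkin spaces \cite[Theorem~4.1, Corollary~4.5]{Lin21}, using a second intersection representation, difference norms, a sharp embedding, duality and complex interpolation.

In this paper we prove these results directly, with none of the tools just listed and without assuming the isotropic case. The idea is already visible for $d=1$. Let $\chi=\one_{\R_+}$, let $J_s$ be the Bessel potential operator and let $(S_n)$ be a Littlewood-Paley decomposition. The kernel of $[J_sS_n,\chi]J_{-s}S_k$ is bounded by a multiple of
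\[
2^{(n-k)s}\,\frac{\min\{2^n,2^k\}}{(1+2^n|x|)(1+2^k|y|)}.
\]
Summing geometric series, one finds that the kernel of $J_s\chi J_{-s}-\chi$ is $O(|x|^{-\beta}|y|^{\beta-1})$ for every $\beta\in(0,1)\cap[s,s+1]$. Condition \eqref{eq:range-iso} says precisely that $\beta$ can be taken on either side of $\frac{1+\gamma}{p}$, and then Minkowski's inequality finishes the proof. Each further group of variables only contributes a Hardy-Littlewood maximal function.

Since only absolute values of kernels are integrated, the geometry of $X$ plays no role. We therefore obtain the Bessel potential result for all Banach spaces (Theorem~\ref{thm:H}). This is how \cite[Theorem~3.1]{Lin21} is worded, but the proof given there uses the UMD property, and we do not know of an earlier proof without it, even for $d=1$. For Triebel-Lizorkin spaces the same estimate removes the restrictions involving $q$ from \cite[Theorem~4.1]{Lin21} (Theorem~\ref{thm:F}).

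\subsection*{Overview.}
Section~\ref{sec:prelim} contains the definitions and the scalar maximal inequality, which is the only non-elementary fact needed for the Bessel potential spaces. These are treated in Section~\ref{sec:H}. In Section~\ref{sec:F} we combine the two lemmas of Section~\ref{sec:H} with Peetre's inequality to handle the Triebel-Lizorkin spaces.

\subsection*{Notation and convention.}
We put $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$, $a\wedge b=\min\{a,b\}$, $a_+=\max\{a,0\}$ and $\hat f(\xi)=\int e^{-\mathrm{i}x\cdot\xi}f(x)\ud x$. The indices $n,k$ run through $\N_0$. For an operator $T$ and a function $\chi$ we set $[T,\chi]f=T(\chi f)-\chi Tf$. The constants hidden in $\lesssim$ and $\eqsim$ may depend on the fixed parameters and on the decay exponent $N$, but not on $n$, $k$, the points of $\R^d$ or the function being estimated.

\section{Preliminaries}\label{sec:prelim}

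\subsection{Decompositions and Anisotropy}

Throughout, $\R^d=\R^{d_1}\times\ldots\times\R^{d_\ell}$ and $x=(x_1,\ldots,x_\ell)$ with $x_j\in\R^{d_j}$. We fix an index $i$ with $d_i=1$, write $x=(x_i,x')$, where $x'$ collects the other variables, and put
\[
\chi:=\one_{\{x\in\R^d\,:\,x_i>0\}}.
\]
Given $\vec a\in(0,\infty)^\ell$, let $\nu=\sum_j a_jd_j$ and
\[
\delta_\lambda x=(\lambda^{a_1}x_1,\ldots,\lambda^{a_\ell}x_\ell),\qquad
|x|_{\vec a}=\Big(\sum_{j=1}^\ell|x_j|^{2/a_j}\Big)^{1/2},\qquad
\langle x\rangle_n=\prod_{j=1}^\ell(1+2^{na_j}|x_j|).
\]
Then $|\delta_\lambda x|_{\vec a}=\lambda|x|_{\vec a}$ and $\langle x+y\rangle_n\le\langle x\rangle_n\langle y\rangle_n$. The function $2^{n\nu}\langle x\rangle_n^{-N}$ is the product over $j$ of the bumps
\[
\omega^N_{n,j}(x_j):=2^{na_jd_j}(1+2^{na_j}|x_j|)^{-N}.
\]

\subsection{Weights and Maximal Functions}

For the Muckenhoupt classes $A_p$ see \cite[Chapter~9]{Grafakos}. They increase with $p$, and the weight $w_\gamma(t)=|t|^\gamma$ on $\R$ lies in $A_p$, $p\in(1,\infty)$, if and only if $-1<\gamma<p-1$.

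Let $\vec p\in(0,\infty)^\ell$ and let $w_j$ be a weight on $\R^{d_j}$ for each $j$. The (quasi-)norm of $\Lp$ is computed by taking that of $L_{p_1}(\R^{d_1},w_1\ud x_1)$ in $x_1$, then that of $L_{p_2}(\R^{d_2},w_2\ud x_2)$ in $x_2$, and so on. For a Banach space $X$, the corresponding Bochner space is $\LpX$.

Let $*_j$ and $M_j$ denote convolution and the Hardy-Littlewood maximal operator (over cubes) in the variable $x_j$, and let $M_{j,r}h=(M_j|h|^r)^{1/r}$. Splitting $\R^{d_j}$ into dyadic annuli gives
\begin{equation}\label{eq:bump}
\omega^N_{n,j}*_jh\lesssim M_jh,\qquad h\ge0,\ N>d_j.
\end{equation}

\begin{proposition}\label{prop:max}
If $0<r<p_1\wedge\ldots\wedge p_j$ and $w_j\in A_{p_j/r}$, then $M_{j,r}$ is bounded on $\Lp$.
\end{proposition}

This is the well-known mixed-norm form of the weighted Fefferman-Stein inequality. We recall its derivation from Rubio de Francia's extrapolation theorem, cf.\ \cite[Section~2]{GLV}. That theorem says that if an $L_p(v)$-inequality between pairs of functions holds for one $p\in(1,\infty)$ and all $v\in A_p$, with a constant controlled by $[v]_{A_p}$, then the same is true for every $p\in(1,\infty)$.

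\begin{proof}
Passing to $\vec p/r$, we may assume that $r=1$. Let $P_lh$ be the mixed norm of $h$ in $x_1,\ldots,x_l$, with $P_0h=|h|$. For $l<j$ we claim that $\|P_lM_jh\|_{L_p(v)}\lesssim\|P_lh\|_{L_p(v)}$, the norms being taken in $x_j$, for all $p\in(1,\infty)$ and $v\in A_p$. For $l=0$ this is Muckenhoupt's theorem. The claim for $l-1$ gives the claim for $l$ when $p=p_l$ by Fubini's theorem, and then for all $p$ by extrapolation. Now take $l=j-1$, $p=p_j$ and $v=w_j$.
\end{proof}

\subsection{Function Spaces}\label{subsec:spaces}

Fix $\varphi_0\in\Sw(\R^d)$ such that $\one_{\{|\xi|_{\vec a}\le1\}}\le\hat\varphi_0\le\one_{\{|\xi|_{\vec a}<2\}}$. Let $\hat\varphi_n=\hat\varphi_0\circ\delta_{2^{-n}}-\hat\varphi_0\circ\delta_{2^{1-n}}$ for $n\ge1$, and $S_nf=\varphi_n*f$. Then $\varphi_n*\varphi_k=0$ for $|n-k|\ge2$, and $f=\sum_nS_nf$ in $\Sw'(\R^d;X)$. If $\vec a\in(\frac1\N)^\ell$, then $|\xi|_{\vec a}^2$ is a polynomial, and we denote by $J_s$ the operator on $\Sw'(\R^d;X)$ with symbol $(1+|\xi|_{\vec a}^2)^{s/2}$. As in \cite{Lin21}, the Bessel potential and Triebel-Lizorkin spaces consist of those $f\in\Sw'(\R^d;X)$ for which, respectively,
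\[
\|f\|_{\Hs}=\|J_sf\|_{\LpX}<\infty,\qquad
\|f\|_{\Fs}=\Big\|\,\big\|(2^{ns}S_nf)_n\big\|_{\ell_q(X)}\Big\|_{\Lp}<\infty.
\]

We call a sequence $(\psi_n)\subset\Sw(\R^d)$ \emph{admissible} if
\[
|\psi_n(x)|\lesssim2^{n\nu}\langle x\rangle_n^{-N}\qquad\text{for every }N.
\]
By scaling, this holds whenever the functions $\hat\psi_n\circ\delta_{2^n}$ form a bounded subset of $\Sw(\R^d)$. Thus $(\varphi_n)$ is admissible. So is $(2^{-ns}J_s\varphi_n)$ for every $s\in\R$: for $n\ge1$ the functions in question are
\[
(4^{-n}+|\xi|_{\vec a}^2)^{s/2}\big(\hat\varphi_0(\xi)-\hat\varphi_0(\delta_2\xi)\big),
\]
and the second factor is supported in $\{\frac12\le|\xi|_{\vec a}\le2\}$.

A \emph{tempered function} is an element of $L_1(\R^d,\langle\,\cdot\,\rangle_0^{-N};X)$ for some $N$. Suppose that $\vec p\in(1,\infty)^\ell$ and $\vec w\in\prod_jA_{p_j}$. By \eqref{eq:bump} and Proposition~\ref{prop:max}, convolution with $2^{n\nu}\langle\,\cdot\,\rangle_n^{-N}$, $N>d$, is bounded on $\Lp$, uniformly in $n$. Hence $\LpX$ consists of tempered functions and embeds continuously into $\Sw'(\R^d;X)$, and admissible sequences act on it by uniformly bounded convolutions. Moreover,
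\begin{equation}\label{eq:approx}
f=\sum_nS_nf\quad\text{in }\LpX,\qquad f\in\LpX.
\end{equation}
Indeed, the partial sums are the convolutions with the admissible approximate identity $2^{n\nu}\varphi_0\circ\delta_{2^n}$. So \eqref{eq:approx} holds for $f\in C_c(\R^d;X)$ by dominated convergence, and in general by density.

\section{Pointwise Multiplication on Bessel Potential Spaces}\label{sec:H}

Of the earlier proofs in the isotropic case, the one in \cite[Section~4]{LMV} is the simplest and the closest to ours. There the Mikhlin theorem is used to replace $J_s$ by $(-\Delta)^{s/2}$, which for $s>0$ is written as a singular integral. The error made in commuting this operator with $\chi$ is estimated by the Hardy-Hilbert inequality and a fractional Hardy inequality, and $s<0$ is reached by duality. From \cite{LMV} we take the idea of dominating a commutator by a positive homogeneous kernel. We apply it to $[J_s,\chi]J_{-s}$ as a whole, one pair of frequencies at a time. Then no singular integral appears and the sign of $s$ is irrelevant.

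\begin{theorem}\label{thm:H}
Let $X$ be an arbitrary Banach space, $\vec a\in(\frac1\N)^\ell$, $\vec p\in(1,\infty)^\ell$ and $\vec w\in\prod_{j=1}^\ell A_{p_j}(\R^{d_j})$, where $w_i=w_\gamma$ with $\gamma\in(-1,p_i-1)$. If
\begin{equation}\label{eq:range-H}
a_i\Big(\frac{1+\gamma}{p_i}-1\Big)<s<a_i\frac{1+\gamma}{p_i},
\end{equation}
then
\[
\|\chi f\|_{\Hs}\lesssim\|f\|_{\Hs},\qquad f\in\Hs\cap\LpX.
\]
\end{theorem}

\begin{remark}
The choice $(d_1,d_2)=(1,d-1)$, $\vec a=(1,1)$, $\vec p=(p,p)$, $\vec w=(w_\gamma,1)$, or $\ell=1$ if $d=1$, gives \cite[Theorem~1.1]{MV} without the UMD assumption.
\end{remark}

We need two lemmas. The first is the kernel estimate. It uses the familiar almost orthogonality device of subtracting from $\chi$ its value at the centre of the narrower of two bumps.

\begin{lemma}\label{lem:kernel}
Let $(\psi_n)$ and $(\phi_k)$ be admissible, with $\psi_n*\phi_k=0$ for $k>n+2$, and let $T_n$ and $U_k$ be the convolutions with $\psi_n$ and $\phi_k$. Then $[T_n,\chi]U_k$ acts on tempered functions by an integral kernel $K_{n,k}$ such that, for every $N>0$,
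\begin{equation}\label{eq:kernel}
|K_{n,k}(x,y)|\lesssim\frac{2^{ma_i}}{(1+2^{na_i}|x_i|)^N(1+2^{ka_i}|y_i|)^N}\prod_{j\ne i}\omega^N_{m,j}(x_j-y_j),\qquad m=n\wedge k.
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem the kernel is
\begin{equation}\label{eq:K}
K_{n,k}(x,y)=\int_{\R^d}\psi_n(x-z)\big(\chi(z)-\chi(x)\big)\phi_k(z-y)\ud z.
\end{equation}
Let $k\le n+2$ and put $\bar x=(0,x')$. If $\chi(z)\ne\chi(x)$, then $|x_i|+|z_i|=|x_i-z_i|$, and therefore
\[
1+2^{na_i}|x_i|\le\langle x-z\rangle_n,\qquad
\langle\bar x-y\rangle_k\le\langle\bar x-z\rangle_k\langle z-y\rangle_k\lesssim\langle x-z\rangle_n\langle z-y\rangle_k.
\]
It follows that
\[
(1+2^{na_i}|x_i|)^N\langle\bar x-y\rangle_k^N\,|K_{n,k}(x,y)|
\lesssim\big\|\langle\,\cdot\,\rangle_n^{2N}\psi_n\big\|_{L_1}\big\|\langle\,\cdot\,\rangle_k^{N}\phi_k\big\|_{L_\infty}\lesssim2^{k\nu},
\]
which is \eqref{eq:kernel} because $|k-m|\le2$.

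If $k>n+2$, then $\psi_n*\phi_k=0$, so we may replace the constant $\chi(x)$ in \eqref{eq:K} by $\chi(y)$. The same argument now applies with $(\psi_n,n,x)$ and $(\phi_k,k,y)$ interchanged, and the right-hand side of \eqref{eq:kernel} is invariant under this interchange.
\end{proof}

The second lemma sums the factors in \eqref{eq:kernel} that involve $x_i$ and $y_i$. Its last step is the classical argument for homogeneous kernels, cf.\ \cite[Theorem~319]{HLP}. For measurable $h\ge0$ put
\[
R_{n,k}h(x):=\int_\R\frac{2^{ka_i}\,h(u,x')}{(1+2^{na_i}|x_i|)(1+2^{ka_i}|u|)}\ud u.
\]

\begin{lemma}\label{lem:sum}
Let $\vec p\in[1,\infty)^\ell$ and $w_i=w_\gamma$ with $\theta:=\frac{1+\gamma}{p_i}\in(0,1)$. Suppose that, for every $\beta$ in some neighbourhood of $\theta$, we have $0\le c_{n,k}\le2^{(n-k)a_i\beta}$ for all $n,k$. Then
\[
\Big\|\sum_{n,k}c_{n,k}R_{n,k}h\Big\|_{\Lp}\lesssim\|h\|_{\Lp},\qquad h\ge0.
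\]
\end{lemma}

\begin{proof}
Let $\beta=\theta\pm\varepsilon$, with $\varepsilon>0$ so small that both values lie in $(0,1)$ and in the given neighbourhood. As an operator in the $i$-th variable, $\sum_{n,k}c_{n,k}R_{n,k}$ has a kernel bounded by
\[
\sum_n\frac{2^{na_i\beta}}{1+2^{na_i}|x_i|}\;\sum_k\frac{2^{ka_i(1-\beta)}}{1+2^{ka_i}|u|}\lesssim|x_i|^{-\beta}|u|^{\beta-1};
\]
here we split the sums at $2^{na_i}|x_i|=1$ and $2^{ka_i}|u|=1$ and compared with geometric series. Taking the better of the two bounds and substituting $u=\lambda x_i$, we get
\[
\sum_{n,k}c_{n,k}R_{n,k}h(x)\lesssim\int_\R\big(|\lambda|^{\varepsilon}\wedge|\lambda|^{-\varepsilon}\big)\,|\lambda|^{\theta}h(\lambda x_i,x')\,\frac{\mathrm{d}\lambda}{|\lambda|},\qquad x_i\neq0.
\]
Since $w_i=w_\gamma$, the function $x\mapsto|\lambda|^\theta h(\lambda x_i,x')$ has the same norm in $\Lp$ as $h$. By Minkowski's inequality the right-hand side has norm at most $\frac4\varepsilon\|h\|_{\Lp}$.
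\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Put $g=J_sf$. The operators $T_n=2^{-ns}J_sS_n$ and $U_k=2^{ks}J_{-s}S_k$ are as in Lemma~\ref{lem:kernel}, and
\[
[J_sS_n,\chi]S_kf=2^{(n-k)s}[T_n,\chi]U_kg.
\]
Let $M'$ be the composition of the $M_j$ with $j\ne i$. We insert \eqref{eq:kernel} with $N>d$ and use \eqref{eq:bump} for the integrals over $y_j$, $j\ne i$. This gives the pointwise bound
\[
\big\|[J_sS_n,\chi]S_kf\big\|_X\lesssim c_{n,k}R_{n,k}\big(M'\|g\|_X\big),\qquad
c_{n,k}=2^{(n-k)s}\wedge2^{(n-k)(s+a_i)}.
\]
Clearly $c_{n,k}\le2^{(n-k)a_i\beta}$ whenever $s\le a_i\beta\le s+a_i$, and by \eqref{eq:range-H} these $\beta$ form a neighbourhood of $\frac{1+\gamma}{p_i}$. So Lemma~\ref{lem:sum} and Proposition~\ref{prop:max} yield
\begin{equation}\label{eq:double}
\Big\|\sum_{n,k}\big\|[J_sS_n,\chi]S_kf\big\|_X\Big\|_{\Lp}\lesssim\|g\|_{\LpX}.
\end{equation}
In particular, $\sum_{n,k}[J_sS_n,\chi]S_kf$ converges in $\LpX$. As $J_sS_n$ and $\chi$ are bounded on this space, \eqref{eq:approx} shows that the sum over $k$ equals $S_nJ_s(\chi f)-\chi S_ng$. Summing over $n$ in $\Sw'(\R^d;X)$, with \eqref{eq:approx} applied to $g$, we arrive at
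\[
J_s(\chi f)=\chi g+\sum_{n,k}[J_sS_n,\chi]S_kf.
\]
By \eqref{eq:double}, $\|J_s(\chi f)\|_{\LpX}\lesssim\|g\|_{\LpX}$.
\end{proof}

\section{Pointwise Multiplication on Triebel-Lizorkin Spaces}\label{sec:F}

Lemmas~\ref{lem:kernel} and~\ref{lem:sum} also cover the Triebel-Lizorkin scale, including exponents below $1$ and weights outside $A_{p_j}$.

\begin{theorem}\label{thm:F}
Let $X$ be an arbitrary Banach space, $\vec a,\vec p\in(0,\infty)^\ell$, $q\in(0,\infty]$ and $w_i=w_\gamma$ with $\gamma>-1$. For $j\ne i$ let $0<r_j<p_1\wedge\ldots\wedge p_j$ and $w_j\in A_{p_j/r_j}(\R^{d_j})$. Put
\[
\theta=\frac{1+\gamma}{p_i},\qquad\kappa=\sum_{j\ne i}a_jd_j\Big(\frac1{r_j}-1\Big)_+,
\]
and suppose that
\begin{equation}\label{eq:range-F}
a_i(\theta-1)+\kappa<s<a_i\theta.
\end{equation}
Then
\begin{equation}\label{eq:est-F}
\|\chi f\|_{\Fs}\lesssim\|f\|_{\Fs}
\end{equation}
for all $f\in\Sw(\R^d;X)$. If in addition
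\begin{equation}\label{eq:range-L1}
s>a_i\Big(\max\Big\{\frac1{p_1},\ldots,\frac1{p_i},\theta\Big\}-1\Big)_++\kappa,
\end{equation}
then $\Fs\subset L_{1,\mathrm{loc}}(\R^d;X)$ and \eqref{eq:est-F} holds for all $f\in\Fs$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:range-L1} implies the first inequality in \eqref{eq:range-F}. The second assertion therefore contains \cite[Theorem~4.1]{Lin21}, where moreover $r_j<q$ is required and $\frac1q$ appears in the maximum. If $\vec p\in(1,\infty)^\ell$ and $w_j\in A_{p_j}$ for $j\ne i$, we can take $r_j=1$, so that $\kappa=0$, and the first assertion gives \cite[Corollary~4.5]{Lin21}.
\end{remark}

\begin{remark}
The range does not depend on $q$ because the commutator is estimated in terms of $\sup_k2^{ks}\|S_kf\|_X$ alone. Such a gain in the microscopic parameter is known from the isotropic theory, see \cite{Franke}, \cite[Section~13]{FJ} and \cite{MV}.
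\end{remark}

To apply Lemma~\ref{lem:sum} we have to move small powers inside integrals. We do this in the usual way, cf.\ \cite[Appendix~A]{FJ}, by passing to step functions. The passage rests on Peetre's inequality: if $r>0$ and $v\in\Sw'(\R^d;X)$ has Fourier support in a fixed compact set, then
\begin{equation}\label{eq:Peetre}
\|v(y)\|_X\lesssim(1+|x-y|)^{d/r}\big(M\|v\|_X^r(x)\big)^{1/r},\qquad x,y\in\R^d,
\end{equation}
where $M\le M_1\cdots M_\ell$ is the maximal operator of $\R^d$. For scalar Schwartz functions this is \cite[Theorem~1.3.1]{Triebel}. The general case follows by applying it to $\eta(\varepsilon\,\cdot\,)\,x^*(v)$ and letting $\varepsilon\to0$, where $\|x^*\|_{X^*}\le1$, $\hat\eta\in C_c^\infty(\R^d)$ and $\eta(0)=1$.

We say that $h$ is a \emph{$k$-step function in $x_j$} if, for fixed values of the other variables, it is constant on each cube $2^{-ka_j}(\mu+[0,1)^{d_j})$, $\mu\in\Z^{d_j}$.

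\begin{lemma}\label{lem:step}
Let $h\ge0$ be a $k$-step function in $x_j$ and let $r\in(0,1]$. Then, uniformly in $0\le m\le k$,
\begin{equation}\label{eq:step}
\big(\omega^N_{m,j}*_jh\big)^r\lesssim2^{(k-m)a_jd_j(1-r)}\,\omega^{Nr}_{m,j}*_jh^r.
\end{equation}
In particular, if $Nr>d_j$, then
\begin{equation}\label{eq:step-max}
\omega^N_{m,j}*_jh\lesssim2^{(k-m)a_jd_j(\frac1r-1)}M_{j,r}h.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and put $\rho=2^{(m-k)a_jd_j}$. As $y_j$ ranges over one of the cubes $Q$, the function $h$ has a constant value $h_Q$, and $1+2^{ma_j}|x_j-y_j|$ is comparable to its infimum $b_Q$. So \eqref{eq:step} amounts to
\[
\Big(\rho\sum_Qb_Q^{-N}h_Q\Big)^r\le\rho^{r-1}\cdot\rho\sum_Qb_Q^{-Nr}h_Q^r,
\]
which holds because $r\le1$. Now \eqref{eq:step-max} follows from \eqref{eq:bump}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Replacing $r_j$ by $r_j\wedge1$, we may assume that $r_j\le1$ for $j\ne i$. In this proof $M'$ denotes the composition of the $M_{j,r_j}$ with $j\ne i$; it is bounded on $\Lp$ by Proposition~\ref{prop:max}. Fix $0<r<1\wedge q\wedge p_1\wedge\ldots\wedge p_\ell$ so small that $w_j\in A_{p_j/r}$ for all $j$. For $j=i$ this means that $r\theta<1$. The exponent $N$ is taken sufficiently large.

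Let $f\in\Fs$. On each box $\delta_{2^{-k}}(\mu+[0,1)^d)$, $\mu\in\Z^d$, define $h_k$ to be the supremum of $2^{ks}\|S_kf\|_X$ over that box. Then $h_k$ is a $k$-step function in every variable. Put $h=\sup_kh_k$. The $M_j$ commute with the dilations $\delta_\lambda$, so \eqref{eq:Peetre} for $v=(S_kf)\circ\delta_{2^{-k}}$ gives $h\lesssim M_{1,r}\cdots M_{\ell,r}(\sup_k2^{ks}\|S_kf\|_X)$. Hence
\begin{equation}\label{eq:h}
\|M'h\|_{\Lp}\lesssim\|h\|_{\Lp}\lesssim\|f\|_{\Fs}.
\end{equation}

\emph{Step 1: the commutator estimate.}
We apply Lemma~\ref{lem:kernel} to $T_n=S_n$ and $U_k=S_{k-1}+S_k+S_{k+1}$, where $S_{-1}=0$, and note that $S_kf=U_kS_kf$ and $\|S_kf\|_X\le2^{-ks}h_k$. An operator acting in one variable preserves the step property in the others, so we can use \eqref{eq:step-max}, with exponent $r_j$, successively for all $j\ne i$. The result is
\[
2^{ns}\big\|[S_n,\chi]S_kf(x)\big\|_X\lesssim\frac{c_{n,k}}{(1+2^{na_i}|x_i|)^N}\,\big(\omega^N_{k,i}*_iM'h_k\big)(0,x'),\qquad
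c_{n,k}=2^{(n-k)s-(k-n)_+(a_i-\kappa)}.
\]
Raising this to the power $r$ and using \eqref{eq:step} with $j=i$ and $m=k$, we obtain
\[
\big\|2^{ns}[S_n,\chi]S_kf\big\|_X^r\lesssim c_{n,k}^r\,R_{n,k}\big((M'h)^r\big).
\]
We have $c_{n,k}^r\le2^{(n-k)a_i\beta}$ whenever $rs\le a_i\beta\le r(s+a_i-\kappa)$, and by \eqref{eq:range-F} these $\beta$ form a neighbourhood of $r\theta=\frac{1+\gamma}{p_i/r}$. Thus Lemma~\ref{lem:sum} applies in $L_{\vec p/r}(\vec w)$, and together with \eqref{eq:h} it gives
\begin{equation}\label{eq:double-F}
\Big\|\Big(\sum_{n,k}\big\|2^{ns}[S_n,\chi]S_kf\big\|_X^r\Big)^{1/r}\Big\|_{\Lp}\lesssim\|f\|_{\Fs}.
\end{equation}

\emph{Step 2: identification of the product.}
Suppose that
\begin{equation}\label{eq:L1}
\sum_k\int_{\R^d}\|S_kf(y)\|_X\langle y\rangle_0^{-N}\ud y<\infty.
\end{equation}
Then $f=\sum_kS_kf$ in $L_1(\R^d,\langle\,\cdot\,\rangle_0^{-N};X)$. So $f$ and $\chi f$ are tempered functions and, pointwise,
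\[
S_n(\chi f)=\chi S_nf+\sum_k[S_n,\chi]S_kf.
\]
Since $r\le1\wedge q$, this identity and \eqref{eq:double-F} imply \eqref{eq:est-F}.

It remains to check \eqref{eq:L1} in the two cases of the theorem. If $f\in\Sw(\R^d;X)$, it follows from $\sum_k\|S_kf\|_{L_\infty}\lesssim\|\hat f\|_{L_1}$. If \eqref{eq:range-L1} holds, choose $r_i$ with $\frac1{r_i}>\max\{1,\frac1{p_1},\ldots,\frac1{p_i},\theta\}$ and $\sigma:=s-\kappa-a_i(\frac1{r_i}-1)>0$. Using \eqref{eq:step-max} with $m=0$ in all variables, we get
\[
\int_{\R^d}\|S_kf(y)\|_X\langle x-y\rangle_0^{-N}\ud y\lesssim2^{-k\sigma}M_{i,r_i}M'h(x).
\]
By Proposition~\ref{prop:max} and \eqref{eq:h}, there is an $x$ with $M_{i,r_i}M'h(x)<\infty$. As $\langle x-y\rangle_0\le\langle x\rangle_0\langle y\rangle_0$, summation over $k$ gives \eqref{eq:L1}.
\end{proof}

\end{document}
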